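\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\id}{\mathbf 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\OrbCap}{\mathrm{Cap}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
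\DeclareMathOperator{\End}{End}

\title[Virasoro Constraints from Cut-and-Join]
{Virasoro Constraints for Orbifold Curves\\ from the Cut-and-Join Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Virasoro constraints for the relative Gromov--Witten theory of smooth projective effective orbifold curves, a theorem of Hu, Jin, Ke, Lu, Tseng and Wu. Beyond general properties of virtual classes, the only geometric input is the orbifold ELSV formula. The Okounkov--Pandharipande theorem for ordinary curves, odd classes included, is obtained as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Statement and reduction to the cap}

\section{Introduction}

\subsection{Background}
The Virasoro conjecture of Eguchi--Hori--Xiong \cite{EHX} and Katz asserts that certain explicit operators $L_n$, $n\ge-1$, annihilate the descendant potential of a smooth projective variety. Jiang and Tseng \cite{JT} stated its orbifold version. Okounkov and Pandharipande proved it for curves, in a stronger relative form, at the end of the series \cite{OP1,OP2,OP3}.

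Hu, Jin, Ke, Lu, Tseng and Wu \cite{HJKLTW} extended that theorem to effective orbifold curves. They cut the target into an ordinary curve, for which they quote \cite{OP3}, and orbifold caps, for which they give two arguments. The first starts from Johnson's infinite-wedge formula \cite{J}. The second combines the semisimplicity theorem of Milanov--Tseng \cite{MT}, Givental--Teleman reconstruction \cite{Giv2,Tel}, and \cite{OP1,OP3}.

Since then, Guo, Wu and You \cite{GWY} have compared relative and absolute constraints in any dimension. Liu and Wang \cite{LW} have posted an AI-generated argument in derived geometry for the absolute conjecture, which they state they have not yet verified. The main theorems of these two papers concern varieties.

This paper proves the theorem of \cite{HJKLTW} without any of these results. In particular, we use neither the constraints for ordinary curves, nor completed cycles, nor the infinite wedge, nor the Witten--Kontsevich and Givental--Teleman theorems.

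\subsection{Orbifold curves and their relative invariants}
Let $\cC$ be a smooth projective effective orbifold curve over $\C$, of genus $h$, with orbifold points of orders $r_1,\dots,r_N$. Let $Q\subset\cC$ be a finite, possibly empty, set of ordinary points, and put
\[
\chi=2-2h-|Q|-N+\sum_i\frac1{r_i}.
\]
The Chen--Ruan cohomology is spanned by the unit $\id$, the point class $\omega$, a symplectic basis $\alpha_j\in H^{1,0}$, $\beta_j\in H^{0,1}$, and twisted classes $\phi_{i,a}$ of age $a/r_i$, with $0<a<r_i$ and $(\phi_{i,a},\phi_{i,r_i-a})=1/r_i$.

We write $z^k\gamma$ for the insertion $\tau_k(\gamma)$, formed with the coarse cotangent class $\bar\psi$. Let $\xi=\xi(z)$ be the general linear combination of insertions. For partitions $\boldsymbol\eta=(\eta^q)_{q\in Q}$ of $d\ge0$, the disconnected potential is
\[
Z_d^{\cC/Q}[\boldsymbol\eta]=\sum_{n\ge0}\frac1{n!}\bigl\langle\xi^n\bigm|\boldsymbol\eta\bigr\rangle^{\bullet,\,\cC/Q}_d .
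\]
The conventions are those of \cite{OP3,HJKLTW}. Relative markings are unlabelled, the dimension constraint fixes the domain genus, and odd variables are taken out of a bracket in the order in which they occur.

\subsection{Virasoro operators}
Put $\rho=\chi\omega$. Let $|\gamma|$ be $0$ for $\gamma=\id,\beta_j$, be $1$ for $\gamma=\omega,\alpha_j$, and be $a/r_i$ for $\gamma=\phi_{i,a}$. Discarding negative powers of $z$, define
\[
\ell_n(z^k\gamma)=z^{k-1}\prod_{j=0}^n\bigl((k+|\gamma|+j)z+\rho\bigr)\gamma .
\]
Write $\partial_\gamma$ for the derivative that inserts $\gamma$, and $(a)_k=a(a+1)\cdots(a+k-1)$. The operators of \cite[Section 1.4]{HJKLTW} are
\begin{align*}
L_n={}&\partial_{\ell_n(\xi-z\id)}+\frac12\bigl(\rho^{n+1}\xi(0),\xi(0)\bigr)
+\frac\chi2\sum_{\substack{j+k=n\\ j,k\ge1}}j!\,k!\,\partial_{z^{j-1}\omega}\partial_{z^{k-1}\omega}
+\delta_{n,0}\sum_i\frac{r_i^2-1}{24r_i}\\
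&+\frac12\sum_{i,a}\sum_{\substack{j+k=n-1\\ j,k\ge0}}r_i\Bigl(\frac a{r_i}\Bigr)_{j+1}\Bigl(1-\frac a{r_i}\Bigr)_{k+1}
\partial_{z^j\phi_{i,a}}\partial_{z^k\phi_{i,r_i-a}} .
\end{align*}
They obey $[L_k,L_n]=(k-n)L_{k+n}$. This is the formal computation of \cite[Section 3.2]{JT}, in which the value of $\chi$ plays no role.

A linear change of variables shortens these formulas. Put $\id_k=\prod_{j=1}^k(jz+\rho)$ and write
\begin{equation}\label{eq:coordinates}
\begin{aligned}
\xi={}&\sum_{k\ge0}f_k\id_k+\sum_{k\ge1}x_k\,k!z^{k-1}\omega
+\sum_{i,a}\sum_{k\ge0}u^i_{r_ik+a}\,r_i\Bigl(\frac a{r_i}\Bigr)_{k+1}z^k\phi_{i,a}\\
&+\sum_{j=1}^h\Bigl(\sum_{k\ge1}s^j_k\,k!z^{k-1}\alpha_j+\sum_{k\ge0}\bar s^j_k\,k!z^k\beta_j\Bigr).
\end{aligned}
\end{equation}
We have $\ell_n(z\id)=\id_{n+1}$ and $\ell_n(\id_k)=(k+\rho/z)\id_{k+n}$. Hence, for $n\ge0$,
\begin{equation}\label{eq:L}
\begin{aligned}
L_n={}&v_n+\sum_kkx_k\partial_{x_{k+n}}
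+\chi\Bigl(\sum_kf_k\partial_{x_{k+n}}+\frac12\sum_{j+k=n}\partial_{x_j}\partial_{x_k}+\frac{\delta_{n,0}}2f_0^2\Bigr)\\
&+\sum_iL_n^{(r_i)}(u^i)+\sum_jL_n^{\rm odd}(s^j,\bar s^j),
\end{aligned}
\end{equation}
where terms containing a nonexistent variable are omitted and
\begin{gather*}
v_n=-\partial_{f_{n+1}}+\sum_kkf_k\partial_{f_{k+n}},\qquad
L_n^{\rm odd}=\sum_kk\bigl(s_k\partial_{s_{k+n}}+\bar s_k\partial_{\bar s_{k+n}}\bigr),\\
L_n^{(r)}=\frac1r\sum_{r\nmid m}\Bigl(mu_m\partial_{u_{m+rn}}+\frac12\partial_{u_m}\partial_{u_{rn-m}}\Bigr)+\delta_{n,0}\frac{r^2-1}{24r}.
\end{gather*}

\subsection{Main theorem and proof strategy}

\begin{thm}[{\cite[Theorem 1.1]{HJKLTW}}]\label{thm:main}
For every $(\cC,Q)$, $d$ and $\boldsymbol\eta$, and every $n\ge-1$,
\[
L_nZ_d^{\cC/Q}[\boldsymbol\eta]=0 .
\]
\end{thm}

The case $Q=\varnothing$ is the Jiang--Tseng conjecture for $\cC$, and the case $N=0$ is \cite[Theorem 3]{OP3}.

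\smallskip
\noindent\textbf{Proof strategy.}
We take as known deformation invariance, the string equation, the degeneration formula, virtual localization, and the Johnson--Pandharipande--Tseng formula \eqref{eq:JPT} for Hurwitz numbers.

The degeneration formula defines a semisimple Frobenius algebra. Diagonalizing it reduces the theorem to the orbifold caps $\OrbCap_r=(\PP^1[\sqrt[r]{0}],\infty)$, $r\ge1$. A rotation mixing two handles shows that the odd variables enter through a Gaussian, and translation on an elliptic curve identifies that Gaussian.

All caps, the ordinary one included, are then treated by one calculation. Without insertions, the localization vertex counts Hurwitz covers and satisfies the cut-and-join equation. The residue theorem on $\PP^1$ extends this equation to arbitrary descendants. Its non-equivariant limit is $\sum_nf_{n+1}L_nZ=0$, which implies each constraint separately.

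Several ingredients have precedents. Reduction to the cap, a full-rank property of the cap, and the use of monodromy and elliptic translations for odd classes all come from \cite{OP3}. Orbifold caps play the same role in \cite{HJKLTW}. Diagonalizing a Gromov--Witten TQFT by deformation from the class algebra is due to Bryan and Pandharipande \cite{BP}. The Lambert change of variable was applied to the cut-and-join equation by Goulden--Jackson--Vakil \cite{GJV} and Kazarian \cite{Kaz}, and for orbifolds in \cite{BHLM,DLN}. Alexandrov \cite{Ale} assembled the Virasoro constraints of a point into one cubic equation. Playing polynomiality against localization goes back to Givental \cite{Giv1}. What we add is Proposition~\ref{prop:cutjoin}, its limit in Section~\ref{sec:cap}, and the short proof of Lemma~\ref{lem:odd}.

\subsection{Organization of the paper}
Section~\ref{sec:degeneration} carries out the reduction. Section~\ref{sec:localization} sets up localization on the cap, Section~\ref{sec:cutjoin} contains the residue calculation, and Section~\ref{sec:cap} takes the limit. The last three sections do not depend on Section~\ref{sec:degeneration}.

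\section{Degeneration and reduction}\label{sec:degeneration}

\subsection{The diagonalized degeneration formula}
Fix $d$. Let $\Lambda_d$ be the span of the monomials $p_\mu=\prod_jp_{\mu_j}$, $\mu\vdash d$, with the bilinear form
\[
(p_\mu,p_\nu)=\delta_{\mu\nu}\,\mathfrak z(\mu),\qquad \mathfrak z(\mu)=|\Aut\mu|\prod_j\mu_j .
\]
Collect the potentials into the tensor $Z^{\cC/Q}=\sum_{\boldsymbol\eta}Z_d^{\cC/Q}[\boldsymbol\eta]\bigotimes_{q\in Q}p_{\eta^q}$.

We use the degeneration formula \cite{Li,AF} with relative points carried along, as in \cite[Section 1.3]{OP3}. Suppose that the target acquires an ordinary node away from $Q$. Take the potential of the normalization, relative to $Q$ and to both preimages of the node. Then $Z^{\cC/Q}$ is its contraction along the two new tensor factors.

For a separating node, the variables $x=x'+x''$ may be split arbitrarily between the two components. Odd and twisted variables follow their handles and orbifold points. Both components receive the same variables $f$, because $\chi=\chi'+\chi''$. We need nonseparating nodes only when all variables except $f$ vanish.

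By deformation invariance, $Z^{\cC/Q}$ is invariant under the monodromy group $\mathrm{Sp}_{2h}(\Z)$ acting on $H^1$, and hence under its Zariski closure $\mathrm{Sp}_{2h}(\C)$. In particular, we may compute it in a symplectic basis adapted to a degeneration.

Let $R=\C[[f_0,f_1,\dots]]$ and $A=\Lambda_d\otimes R$.

\begin{lem}\label{lem:diagonal}
There are an orthonormal basis $\{\bb_\lambda\}$ of $A$, units $\theta_\lambda\in R$, elements $P_{k,\lambda}\in R$, and series $O_{r,\lambda}(u)$ and $B_\lambda(s,\bar s)$ over $R$, with $O_{1,\lambda}=\theta_\lambda$ and $B_\lambda(0,0)=0$, such that for every target
\begin{equation}\label{eq:diagonal}
Z^{\cC/Q}=\sum_\lambda e^{x\cdot P_\lambda}\,\theta_\lambda^{2-2h-|Q|-N}
\prod_{i=1}^NO_{r_i,\lambda}(u^i)\prod_{j=1}^he^{B_\lambda(s^j,\bar s^j)}\;\bb_\lambda^{\otimes|Q|}.
\end{equation}
Here $x\cdot P_\lambda=\sum_kx_kP_{k,\lambda}$. Moreover, if $\sum_\lambda e^{x\cdot P_\lambda}G_\lambda=0$ and each series $G_\lambda$ has degree at most one in $x$, then all $G_\lambda$ vanish.
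\end{lem}

\begin{proof}
First consider ordinary curves and keep only the variables $f$. At $f=0$ the potentials count covers unramified outside $Q$, so they form the TQFT of the center of $\C[S_d]$. The potential of the tube $\PP^1/\{0,\infty\}$ is an idempotent endomorphism of $A$ which is the identity at $f=0$. It is therefore the identity. Thus the potentials form a TQFT over $R$, and $A$ is a commutative Frobenius algebra.

This algebra is semisimple at $f=0$. Idempotents lift over the complete local ring $R$, and units of $R$ have square roots. So the primitive idempotents can be written as $\theta_\lambda\bb_\lambda$ with $\{\bb_\lambda\}$ orthonormal, and the TQFT takes the values $\sum_\lambda\theta_\lambda^{2-2h-|Q|}\bb_\lambda^{\otimes|Q|}$.

Now restore $x$. By degeneration, the potential of $\OrbCap_1$ at $x'+x''$ is the product in $A$ of its values at $x'$ and $x''$. It therefore has the form $\sum_\lambda e^{x\cdot P_\lambda}\theta_\lambda\bb_\lambda$. At $x=0$, write the potential of $\OrbCap_r$ as $\sum_\lambda O_{r,\lambda}\bb_\lambda$, and that of an elliptic curve relative to one point as $\sum_\lambda\theta_\lambda^{-1}e^{B_\lambda}\bb_\lambda$. Any target degenerates to a rational curve containing $Q$, with $N$ orbifold caps, $h$ elliptic tails, and one ordinary cap carrying $x$ attached to it. This gives \eqref{eq:diagonal}.

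By Lemma~\ref{lem:span} below, with $r=1$ and $t=0$, the $x$-coefficients of $\sum_\lambda e^{x\cdot P_\lambda}\theta_\lambda\bb_\lambda$ span $A$. Hence the sequences $P_\lambda$ are pairwise distinct. Exponentials with distinct exponents are linearly independent over polynomials, which proves the last assertion.
\end{proof}

\subsection{Odd classes}
The next lemma is a form of the Wick-type rule of \cite[Theorem 2]{OP3}.

\begin{lem}\label{lem:odd}
We have $B_\lambda=\sum_{k,l}(\partial_{f_l}P_{k,\lambda})\,s_k\bar s_l$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:diagonal} for an ordinary curve of genus two shows that $B_\lambda(s^1,\bar s^1)+B_\lambda(s^2,\bar s^2)$ is invariant under $\mathrm{Sp}_4(\C)$. Start from $s^2=\bar s^2=0$, and rotate both $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ through $\pi/4$. We get
\[
B_\lambda(s,\bar s)=2B_\lambda\bigl(s/\sqrt2,\bar s/\sqrt2\bigr),
\]
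so $B_\lambda$ is homogeneous of degree two. Invariance under $(s,\bar s)\mapsto(as,a^{-1}\bar s)$ then gives $B_\lambda=\sum B_{kl,\lambda}s_k\bar s_l$ with $B_{kl,\lambda}\in R$.

Let $E$ be an elliptic curve, and let $M$ be a moduli space of stable maps to $E$ with $n\ge1$ markings. Translation gives $M\cong E\times M_0$, where $M_0=\mathrm{ev}_1^{-1}(0)$. The virtual class and the cotangent classes are pulled back from $M_0$.

Let $\iota$ be the contraction on $H^*(E^n)$ with the constant diagonal vector field for which $\iota\beta=\id$ and $\iota\alpha=0$, so that $\iota\omega=-\alpha$. In the coordinates $(q_1,q_2-q_1,\dots,q_n-q_1)$ on $E^n$, it acts on the first factor alone. A class in its image thus has no component of degree two on that factor, and integrates to zero on $M$ against any cotangent classes.

Apply this to $\iota(\beta\otimes\omega^{\otimes a}\otimes\id^{\otimes b})$ for all $a,b$. Since $\rho=0$ on $E$, we obtain
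\[
\partial_{f_l}Z^E\big|_{s=\bar s=0}=\sum_kx_k\,[s_k\bar s_l]Z^E ,
\]
where square brackets extract a coefficient. Now substitute $Z^E=\sum_\lambda e^{x\cdot P_\lambda+B_\lambda}$. The last assertion of Lemma~\ref{lem:diagonal} gives $B_{kl,\lambda}=\partial_{f_l}P_{k,\lambda}$.
\end{proof}

\subsection{Reduction to the orbifold cap}

\begin{prop}\label{prop:reduction}
The constraints for the caps $\OrbCap_r$, $r\ge1$, imply Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The case $n=-1$ is the string equation, so let $n\ge0$. We suppress the index $\lambda$ and put
\[
T_n=\sum_kf_kP_{k+n}+\frac12\sum_{j+k=n}P_jP_k+\frac{\delta_{n,0}}2f_0^2\in R,\qquad P_0=0 .
\]
If $G$ does not depend on $x$, then \eqref{eq:L} gives
\begin{equation}\label{eq:conjugated}
e^{-x\cdot P}L_n(e^{x\cdot P}G)=\Bigl(\sum_kx_k(v_nP_k+kP_{k+n})+\chi T_n\Bigr)G
+\Bigl(v_n+\sum_iL_n^{(r_i)}+\sum_jL_n^{\rm odd}\Bigr)G .
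\end{equation}
By hypothesis and Lemma~\ref{lem:diagonal}, this vanishes for $G=O_r\bb$ and $\chi=1/r$.

For $r=1$ we obtain $v_nP_k+kP_{k+n}=0$ and $(v_n+T_n)(\theta\bb)=0$. Pair the second equation with $\bb$, and note that $(\bb,v_n\bb)=0$. This gives the first two equations below, and the case of general $r$ then gives the third:
\[
v_n\theta=-T_n\theta,\qquad v_n\bb=0,\qquad \bigl(v_n+L_n^{(r)}\bigr)O_r=-\frac1rT_nO_r .
\]
Differentiate $v_nP_k+kP_{k+n}=0$ in $f_l$, using $[\partial_{f_l},v_n]=l\,\partial_{f_{l+n}}$. By Lemma~\ref{lem:odd} the result is $(v_n+L_n^{\rm odd})B=0$.

Finally, let $e^{x\cdot P}G$ be any summand of \eqref{eq:diagonal}. The first term on the right of \eqref{eq:conjugated} is $\chi T_nG$. By the Leibniz rule for $v_n$, the second is
\[
-\Bigl(2-2h-|Q|-N+\sum_i\frac1{r_i}\Bigr)T_nG=-\chi T_nG . \qedhere
\]
\end{proof}

\part{The orbifold cap: the cut-and-join method}

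\section{The orbifold cap localization formula}\label{sec:localization}

\subsection{The vertex}
Fix $r\ge1$. Let $\C^*$ act on $\OrbCap_r$ with weight $t$ on the coarse tangent line at $0$, and put $c=t/r$. The Chen--Ruan cohomology of the point $0$ has a basis $\phi_a$, $a\in\Z/r$, with unit $\phi_0$. The localized pairing is $(\phi_0,\phi_0)=1/t$ and $(\phi_a,\phi_{-a})=1/r$ for $a\ne0$. Let $\phi^a$ be the dual basis.

For $0\le a_i<r$ and $2g-2+n>0$, the vertex integrals are
\[
\langle z^{k_1}\phi_{a_1},\dots,z^{k_n}\phi_{a_n}\rangle_g
=\int_{\bM_{g,(a_i)}(B\Z_r)}\prod_i\bar\psi_i^{k_i}\sum_j(-1)^j\lambda_j\,c^{\,g-1+\sum_ia_i/r-j},
\]
where $\lambda_j$ are the Hodge classes of the standard character, as in \cite{JPT}. Put $a_{k,j}=(k/t)^j/j!$, with $a_{k,j}=0$ for $j<0$. An edge of degree $k$ contributes the factor $1/k$ and the vertex insertion
\[
\varepsilon_k=a_{k,\lfloor k/r\rfloor}\,\frac{\phi^k}{t/k-z}.
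\]
The unstable vertices contribute
\[
\langle\varepsilon_k\rangle_0=\frac tk\,a_{k,\lfloor k/r\rfloor}(\phi^k,\phi_0),\qquad
\langle\varepsilon_k,\gamma(z)\rangle_0=a_{k,\lfloor k/r\rfloor}\bigl(\phi^k,\gamma(-t/k)\bigr),
\]
and unstable brackets with no edge are zero.

Define $e_m=e_m(z)$ for all $m\in\Z$ by
\begin{equation}\label{eq:e}
e_a=\phi_a\quad(0\le a<r),\qquad re_{m+r}=(t+mz)e_m .
\end{equation}
The vertex series is
\[
\cV(u,p)=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\langle\gamma,\dots,\gamma\rangle_g,\qquad
\gamma=\sum_{m>0}u_m\,me_m+\sum_{k>0}\frac{p_k}k\,\varepsilon_k .
\]
Give $t$ and $z$ degree one, and give $\phi_a$ its age. Then $e_m$ has degree $m/r$, $\varepsilon_k$ has degree $-k/r$, and a bracket lowers degree by $2g-2+n$. Thus
\begin{equation}\label{eq:homogeneity}
t\partial_t\cV=\Bigl(\frac{\sH_u-\sH_p}r-\hbar\partial_\hbar\Bigr)\cV,\qquad
\sH_u=\sum_mmu_m\partial_{u_m},\quad \sH_p=\sum_kkp_k\partial_{p_k}.
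\end{equation}
In particular, at $\hbar=1$ the coefficients of $\cV$ lie in $\C((t^{-1}))$.

\subsection{The equivariant cap}
On the cap put $u_{rk}=x_k$, so that $u_m$ is defined for every $m>0$. Lift $\omega$ to the equivariant class $[0]$, which restricts to $t\phi_0$, and lift $\rho$ to $[0]/r$.

For $m>0$, the insertion $me_m$ is the restriction of an equivariant insertion supported at $0$; for $m=rk$ this insertion is $k\id_{k-1}[0]$. At $t=0$ it becomes the coefficient of $u_m$ in \eqref{eq:coordinates}. These lifts define the degree $d$ equivariant potential
\[
Z_t\in\Lambda_d[t][[f,u]],\qquad Z_t|_{t=0}=\sum_{\nu\vdash d}Z_d^{\OrbCap_r}[\nu]\,p_\nu .
\]
The insertion $\id_{k-1}$ restricts to $e_{rk}/c$ at $0$ and to $(k-1)!z^{k-1}$ at $\infty$. Accordingly, let a tilde denote the substitution
\begin{equation}\label{eq:substitution}
\hbar=1,\qquad u_{rk}\longmapsto u_{rk}+\frac{f_{k-1}}{kt}\quad(k\ge1).
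\end{equation}
Relative virtual localization (\cite{GV}, and \cite[Section 2]{JPT} for this target) gives, in degree $d$,
\begin{equation}\label{eq:localization}
Z_t=\sS\,\widetilde\cV,\qquad \sS\in1+t^{-1}\End(\Lambda_d)[[t^{-1}]][[f]] .
\end{equation}
Indeed, the vertices over $0$ together with edges of profile $\mu$ give $[p_\mu]\widetilde\cV$. Fixed loci with unexpanded target give the term $1$ of $\sS$. The others give non-equivariant rubber integrals of the insertions $f_kk!z^k$ against $\mathfrak z(\mu)/(-t-\Psi)$, where $\Psi$ is the target cotangent class. We will need only that $\sS$ is independent of $u$ and has the stated form.

\subsection{Edges in the Lambert coordinate}
Let $w$ be a coordinate on an auxiliary projective line, and put
\[
y=w^r,\qquad X=we^{-y/t},\qquad D=\frac{d\log X}{d\log w}=1-\frac yc .
\]
Near $w=0$ we may expand in $X$, and $[X^k]$ refers to that expansion. Let $\pi_k$ be the polar part in $w$ of $X^{-k}=\sum_ja_{k,j}w^{rj-k}$. The $\pi_k$ form a basis of $w^{-1}\C[w^{-1}]$. Define a linear map $I$ on Laurent polynomials by $I(w^m)=me_m$.

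\begin{lem}\label{lem:edges}
For $k>0$ and any Laurent polynomial $\Phi(w)$,
\[
\varepsilon_k=-I\pi_k,\qquad
\langle\varepsilon_k,I\Phi\rangle_0=\Res_0X^{-k}d\Phi=k[X^k]\Phi,\qquad
\langle\varepsilon_k\rangle_0=[X^k]y .
\]
\end{lem}

\begin{proof}
Put $l=\lfloor k/r\rfloor$, and note that $a_{k,j-1}=(tj/k)a_{k,j}$. By \eqref{eq:e},
\[
(t/k-z)\,a_{k,j}I(w^{rj-k})=r\bigl(a_{k,j-1}e_{rj-k}-a_{k,j}e_{r(j+1)-k}\bigr).
\]
The sum over $0\le j\le l$ telescopes to $-ra_{k,l}e_{r(l+1)-k}=-a_{k,l}\phi^k$. This is the first formula.

For the second, take $\Phi=w^m$. Both sides vanish unless $m=k-rj$ with $j\in\Z$, and then it suffices to show $a_{k,l}(\phi^k,e_m(-t/k))=a_{k,j}$. This holds for $j=l$. By \eqref{eq:e}, replacing $j$ by $j-1$ multiplies both sides by $tj/k$, so it holds for all $j$.

In the third formula both sides vanish unless $k=rl$. In that case $[X^k]y=(r/k)a_{k,l-1}=(t/k)a_{k,l}$.
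\end{proof}

\begin{lem}\label{lem:span}
The coefficients of $Z_t$, as a series in $u$, generate $\Lambda_d[t][[f]]$ over $\C[t][[f]]$.
\end{lem}

\begin{proof}
By Nakayama's lemma we may set $f=0$. In the connected genus $g$ potential, the coefficient of $u_\mu p_\nu$ is a polynomial in $t$, homogeneous of degree
\[
(|\mu|-|\nu|)/r-\bigl(2g-2+\ell(\mu)+\ell(\nu)\bigr).
\]
For nonempty $\mu$ and $\nu$, it thus vanishes unless $|\mu|>|\nu|$, or $g=0$ and $\mu=\nu=(m)$.

In the latter case the coefficient is $1$. Indeed, with one relative marking the rubber part of a fixed curve is connected, so in genus zero each vertex over $0$ has a single edge. If the edge at the marked vertex has degree $k\le m$, it contributes $[X^k]w^m=\delta_{km}$ by Lemma~\ref{lem:edges}. For $k=m$ there is no stable rubber part.

The sum of $Z_t$ over all degrees therefore factors as $G_1(u)G_2(p)Y(u,p)$, where $G_1$ and $G_2$ have constant term $1$ and
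\[
[u_\mu]Y=p_\mu/|\Aut\mu|+(\text{terms }p_\nu\text{ with }|\nu|<|\mu|).
\]
These coefficients form a $\C[t]$-basis of $\C[t][p]$. Multiplying by $G_2$ and taking the degree $d$ part maps $\C[t][p]$ onto $\Lambda_d[t]$. The unit $G_1$ does not change the span of the coefficients.
\end{proof}

\section{The cut-and-join equation with descendants}\label{sec:cutjoin}

\subsection{The equation}
Introduce the currents
\[
J=J_-+J_+=\sum_{k>0}p_kX^{-k}+\sum_{k>0}X^kk\,\partial_{p_k},\qquad
\sK=\sum_{m>0}\bigl(mu_mw^m+w^{-m}\partial_{u_m}\bigr).
\]
Colons mean that derivatives are placed on the right. Thus $\sH_p=\frac12[X^0]\no{J^2}$ and $\sH_u=\frac12[w^0]\no{\sK^2}$. The operator $\sF=\frac16[X^0]\no{J^3}$ is the cut-and-join operator, which describes multiplication by the sum of all transpositions \cite{GJ}.

Let $\mu\vdash d$ with $r\mid d$. Let $H_g(\mu)$ be the automorphism-weighted number of connected genus $g$ covers of $\PP^1$ with profile $(r,\dots,r)$ over $0$, profile $\mu$ over $\infty$, and $b=2g-2+\ell(\mu)+d/r$ fixed simple branch points. The orbifold ELSV formula \cite[Theorem 1, with $\gamma=\emptyset$]{JPT} reads
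\begin{equation}\label{eq:JPT}
\frac{H_g(\mu)}{b!}=\frac{r^{1-g+\sum_j\{\mu_j/r\}}}{|\Aut\mu|}
\prod_j\frac{\mu_j^{\lfloor\mu_j/r\rfloor}}{\lfloor\mu_j/r\rfloor!}
\int_{\bM_{g,-\mu}(B\Z_r)}\frac{\sum_i(-r)^i\lambda_i}{\prod_j(1-\mu_j\bar\psi_j)} .
\end{equation}
Here braces denote fractional parts, and the unstable cases are read as in Section~\ref{sec:localization}. The right side is $\langle\varepsilon_{\mu_1},\varepsilon_{\mu_2},\dots\rangle_g/\mathfrak z(\mu)$ at $t=1$. By \eqref{eq:homogeneity} it follows that $\cV(0,p)=e^{\hbar\sF/t}e^{p_r/(r\hbar)}$, and so
\begin{equation}\label{eq:classical}
\sC\,\cV(0,p)=0,\qquad \sC=\hbar\partial_\hbar+\frac{\sH_p}r-\frac\hbar t\,\sF .
\end{equation}

To extend this equation to $u\ne0$, define
\begin{equation}\label{eq:W}
\sigma=\frac{r^2y(y+2c)}{12(y-c)^2}-\frac1{12},\qquad
\sW=\frac c{6r}\,[w^0]\,\frac{\no{\sK^3}+3\sigma\sK}{(y-c)^2},
\end{equation}
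where the rational functions in $\sW$ are expanded at $w=\infty$.

\begin{prop}\label{prop:cutjoin}
The vertex series satisfies $t\partial_t\cV=\hbar\,(\sW-\sF/t)\,\cV$.
\end{prop}

We will exhibit one rational differential whose residue at $0$ gives the terms in $p$ and whose residue at $\infty$ gives the terms in $u$.

\subsection{A rational differential}
In the rest of this section, $t$ is a nonzero complex number and $\zeta$ runs over the roots of $\zeta^r=c$.

\begin{lem}\label{lem:rational}
Each Taylor coefficient in $z$ of $I\Phi$ depends only on finite jets of $\Phi$ at the points $\zeta$. Coefficientwise in $z$, the series
\[
\sum_{m>0}me_mw^{-m}\qquad\text{and}\qquad-\sum_{m<0}me_mw^{-m}
\]
are the expansions at $\infty$ and at $0$ of one rational function $\kappa(w)$, with poles only at the points $\zeta$.
\end{lem}

\begin{proof}
Write $e_m=c^{\lfloor m/r\rfloor}b_m(z)\phi_m$. Then $b_{m+r}-b_m=(mz/t)b_m$. By induction on $j$, the coefficient $[z^j]b_m$ is a polynomial in $m\in\Z$ on each residue class modulo $r$. Hence $[z^j]\,me_m=\sum_\zeta q_\zeta(m)\zeta^m$ for some vector-valued polynomials $q_\zeta$, and
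\[
[z^j]I\Phi=\sum_\zeta\bigl(q_\zeta(w\partial_w)\Phi\bigr)(\zeta).
\]
For the second claim, apply $q_\zeta(-w\partial_w)$ to the two expansions $\sum_{m\ge0}(\zeta/w)^m$ and $-\sum_{m<0}(\zeta/w)^m$ of $w/(w-\zeta)$, and sum over $\zeta$.
\end{proof}

Let $\cZ(\gamma)$ be the exponential of the stable terms in $\log\cV$. Each of its $\hbar$-coefficients is a polynomial in finitely many Taylor coefficients of $\gamma(z)$. Put
\[
\varphi=\sum_{m>0}u_mw^m,\qquad \pi=\sum_{k>0}\frac{p_k}k\,\pi_k,\qquad \Phi=\varphi-\pi .
\]
By Lemma~\ref{lem:edges}, $\cV=e^U\cZ(I\Phi)$, where
\[
U=\frac{U_1}\hbar+U_2,\qquad U_1=\sum_k\frac{p_k}k[X^k]y,\qquad U_2=\sum_kp_k[X^k]\Bigl(\varphi-\frac\pi2\Bigr).
\]
Since $\langle\varepsilon_k,\varepsilon_l\rangle_0$ is symmetric, $\partial_{p_k}U_2=[X^k]\Phi$.

After all derivatives have been taken, we set all but finitely many $u_m$ and $p_k$ to zero. Once the factor $e^U$ is removed, every $\hbar$-coefficient below is a polynomial in the remaining ones. We may therefore regard $\Phi$ as an arbitrary complex Laurent polynomial without constant term. Define $K_j(w)$ and $\Omega$ by
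\begin{gather*}
\sum_{j\ge0}\frac{\tau^j}{j!}K_j=e^{\tau w\Phi'(w)}\,\cZ\bigl(I\Phi+\tau\kappa(w)\bigr),\\
\Omega=\Bigl(\frac{K_2}{2r}-\frac{\hbar c\,(K_3+3\sigma K_1)}{6r(y-c)^2}\Bigr)\frac{dw}w .
\end{gather*}
Each $\hbar$-coefficient of $\Omega$ is a rational differential with poles only at $0$, $\infty$ and the points $\zeta$.

\begin{lem}\label{lem:residues}
With $\cZ=\cZ(I\Phi)$, we have
\begin{align}
(\sH_u/r-\hbar\sW)\cV&=-e^U\Res_\infty\Omega,\label{eq:infinity}\\
\sC\,\cV&=e^U\bigl(\hbar\partial_\hbar\cZ+\Res_0\Omega\bigr).\label{eq:zero}
\end{align}
\end{lem}

\begin{proof}
\emph{The residue at $\infty$.}
The operator $\sum_mw^{-m}\partial_{u_m}$ sends $I\Phi$ to the expansion of $\kappa$ at $\infty$. It sends $U$ to $-w\pi'$, because $\partial_{u_m}U=\Res_0\pi\,d(w^m)$, and this does not depend on $u$. The other half of $\sK$ is multiplication by $w\varphi'$. Hence $\no{\sK^j}\cV=e^UK_j$, which gives \eqref{eq:infinity}.

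\smallskip
\noindent\emph{The residue at $0$.}
Conjugation by $e^{U_1/\hbar}$ replaces $J$ by $J+y/\hbar$, and $\hbar\partial_\hbar$ by $\hbar\partial_\hbar-U_1/\hbar$. In the conjugate of $\sC$, the coefficient of $\hbar^{-2}$ vanishes since $y=O(X)$. The coefficient of $\hbar^{-1}$ is
\[
-U_1+[X^0]\,J\Bigl(\frac yr-\frac{y^2}{2t}\Bigr),
\]
which vanishes since $X\partial_X\bigl(\frac yr-\frac{y^2}{2t}\bigr)=y$. Using $[X^0]G=\Res_0DG\,dw/w$, we are left with
\begin{equation}\label{eq:firstconj}
e^{-U_1/\hbar}\,\sC\,e^{U_1/\hbar}
=\hbar\partial_\hbar+\Res_0\Bigl(\frac{D^2\no{J^2}}{2r}-\frac{\hbar c\,D^3\no{J^3}}{6r(y-c)^2}\Bigr)\frac{dw}w .
\end{equation}

To apply this to $e^{U_2}\cZ$ we need three formulas:
\begin{equation}\label{eq:three}
D(J_-+J_+U_2)=w\Phi',\qquad DJ_+(I\Phi)=\kappa,\qquad D^2J_+^2U_2=\sigma_0:=\sigma+\frac{D^2}{12}.
\end{equation}
The first holds because $J_-$ and $J_+U_2$ are the parts of $X\partial_X\Phi$ of negative and of positive degree in $X$.

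For the other two, let $\bar w$ be a second point, and use bars for quantities evaluated there. Then
\begin{equation}\label{eq:kernel}
\bar D\bar J_+\Phi(w)=-\bar D\sum_{k>0}\bar X^k\pi_k(w)=-\sum_{m>0}(\bar w/w)^m .
\end{equation}
Indeed, both series in $\bar w$ have zero constant term, and both have residue $-\pi_k(w)$ against $\bar X^{-k}d\bar w/\bar w$. Applying $I$ in the variable $w$ gives the expansion of $\kappa(\bar w)$ at $0$, which is the second formula. Next apply $\bar D\bar J_+$ to the first formula. By \eqref{eq:kernel},
\[
D\bar D\,\bar J_+J_+U_2=\frac{w\bar w}{(w-\bar w)^2}-D\bar D\,\frac{X\bar X}{(X-\bar X)^2}.
\]
As $\bar w\to w$, this tends to $-w^2/6$ times the Schwarzian derivative $X'''/X'-\frac32(X''/X')^2$. With dots denoting $w\partial_w$, the limit equals
\[
\frac{D^2-1}{12}-\frac{\ddot D}{6D}+\frac{\dot D^2}{4D^2}
=\frac{D^2-1}{12}-\frac{r^2y}{6(y-c)}+\frac{r^2y^2}{4(y-c)^2}=\sigma_0 .
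\]
This proves \eqref{eq:three}.

Since $U_2$ has degree two in $p$, Taylor's formula and \eqref{eq:three} give
\[
e^{-U_2}\,\no{e^{\tau DJ}}\,e^{U_2}\cZ=e^{\tau^2\sigma_0/2}\sum_j\frac{\tau^j}{j!}K_j .
\]
So $D^2\no{J^2}$ and $D^3\no{J^3}$ in \eqref{eq:firstconj} produce $K_2+\sigma_0\cZ$ and $K_3+3\sigma_0K_1$. The resulting differential differs from $\Omega$ by multiples of $\sigma_0\,dw/w$ and $K_1\,dw/w$, with coefficients independent of $w$. Neither has a residue at $0$, because $\sigma_0(0)=0$, $\kappa(0)=0$, and $d\Phi$ is exact. This proves \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cutjoin}]
By Lemma~\ref{lem:residues} and the residue theorem,
\begin{equation}\label{eq:defect}
e^{-U}\bigl(\sC-\sH_u/r+\hbar\sW\bigr)\cV=\hbar\partial_\hbar\cZ-\sum_\zeta\Res_\zeta\Omega .
\end{equation}
Suppose first that $u=0$, that is, $\Phi\in w^{-1}\C[w^{-1}]$. Then $w\Phi'$ and $\kappa$ vanish at $\infty$, so $\Res_\infty\Omega=0$. By \eqref{eq:classical} and \eqref{eq:infinity}, the left side of \eqref{eq:defect} vanishes.

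By Lemma~\ref{lem:rational}, each $\hbar$-coefficient of the right side depends only on jets of $\Phi$ of some fixed order at the points $\zeta$. By Hermite interpolation, any such jets are attained by an element of $w^{-1}\C[w^{-1}]$. Hence \eqref{eq:defect} vanishes for every $\Phi$. Together with \eqref{eq:homogeneity}, this proves the proposition.
\end{proof}

\section{Proof of the orbifold cap constraints}\label{sec:cap}

Put $f=\sum_kf_ky^k$. On $\OrbCap_r$ we have $\chi=1/r$ and $u_{rk}=x_k$, and \eqref{eq:L} becomes
\begin{equation}\label{eq:capL}
L_n=v_n+\frac1{2r}[w^0]\,y^n\Bigl(\no{(\sK+f)^2}+\frac{r^2-1}{12}\Bigr).
\end{equation}
This also holds for $n=-1$, where the terms without derivatives add up to
\[
f_0\Bigl(x_1+\frac{f_1}r\Bigr)+\frac1{2r}\sum_{a=1}^{r-1}a(r-a)u_au_{r-a}=\frac12\bigl(\xi(0),\xi(0)\bigr).
\]
Fix $d$, and put $Z=Z_t|_{t=0}$ and $\sL=\sum_{n\ge-1}f_{n+1}L_n$.

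\begin{prop}\label{prop:symmetrized}
We have $\sL Z=0$.
\end{prop}

\begin{proof}
The substitution \eqref{eq:substitution} replaces $\sK$ by $\sK+yf/c$, and $t\partial_t$ by $t\partial_t+\Theta$, where $\Theta=\sum_kf_k\partial_{f_k}$. Insert into \eqref{eq:W} the expansions
\[
\frac1{(y-c)^2}=\frac1{y^2}\Bigl(1+\frac{2c}y+\frac{3c^2}{y^2}+\cdots\Bigr),\qquad
\sigma=\frac{r^2-1}{12}+O(c/y).
\]
Since $[w^0]yf^3=0$, we obtain
\[
\widetilde\sW=\frac{f_0^3}{3t}+\frac1{2t}[w^0]f^2\sK
+\frac1{2r}[w^0]\,\frac fy\Bigl(\no{(\sK+f)^2}+\frac{r^2-1}{12}\Bigr)+t\,\mathsf E .
\]
Here $\mathsf E$ differentiates only in $u$ and has no negative powers of $t$. Each monomial in $f,u$ occurs in only finitely many of its terms, so it preserves $\Lambda_d[t][[f,u]]$.

By \eqref{eq:capL}, the third term is $\sum_nf_{n+1}(L_n-v_n)$. Since $\partial_{u_{rk}}\widetilde\cV=kt\,\partial_{f_{k-1}}\widetilde\cV$, the second term acts on $\widetilde\cV$ as
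\[
\frac12\sum_{j,k}(j+k)f_jf_k\,\partial_{f_{j+k-1}}=\Theta+\sum_nf_{n+1}v_n .
\]
Proposition~\ref{prop:cutjoin} therefore becomes
\[
\sL_t\widetilde\cV=\frac1t\Bigl(\sF-\frac{f_0^3}3\Bigr)\widetilde\cV,\qquad
\sL_t=\sL+t\,\mathsf E-t\partial_t .
\]

The operator $\sL_t$ is the sum of the vector field $\mathsf v=\sum_nf_{n+1}v_n-t\partial_t$ and an operator that differentiates only in $u$. The latter commutes with $\sS$. By \eqref{eq:localization},
\[
\sL_tZ_t=\mathsf MZ_t,\qquad
\mathsf M=\Bigl(\mathsf v(\sS)+\frac1t\,\sS\Bigl(\sF-\frac{f_0^3}3\Bigr)\Bigr)\sS^{-1}.
\]
The matrix $\mathsf M$ is independent of $u$ and contains only negative powers of $t$. On the other hand, $\sL_tZ_t$ has coefficients polynomial in $t$, so $\mathsf M$ preserves $\Lambda_d[t][[f]]$ by Lemma~\ref{lem:span}. Hence $\mathsf M=0$. Setting $t=0$ in $\sL_tZ_t=0$ gives $\sL Z=0$.
\end{proof}

\begin{thm}\label{thm:cap}
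The potential $Z$ of $\OrbCap_r$ satisfies $L_nZ=0$ for all $n\ge-1$.
\end{thm}

\begin{proof}
Put $\Delta_n=L_nZ$. Apply $L_k$ to $\sum_nf_{n+1}\Delta_n=0$, and use the commutation relations:
\[
0=\sum_nv_k(f_{n+1})\,\Delta_n+\sum_nf_{n+1}\bigl(L_n\Delta_k+(k-n)\Delta_{k+n}\bigr).
\]
Suppose that no $\Delta_n$ has terms of degree less than $j$ in the variables $f$, which is trivially true for $j=0$. The constant term of $v_k(f_{n+1})$ is $-\delta_{kn}$, and the only term of $L_n$ that lowers the degree in $f$ is $-\partial_{f_{n+1}}$. So the degree $j$ part of the right side is $-(j+1)$ times the degree $j$ part of $\Delta_k$. By induction on $j$, all $\Delta_k$ vanish.
\end{proof}

Theorem~\ref{thm:cap} and Proposition~\ref{prop:reduction} prove Theorem~\ref{thm:main}.

\end{document}
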